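# A short proof of sublinear variance for dependent first-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Kiss proved that $\operatorname{Var}T(0,v)\le C|v|/\log|v|$ for first-passage percolation with dependent weights that are finitarily coded by independent variables. We give a short proof that uses only elementary probability. One overlap inequality, applied to a geodesic paired first with itself and then with an independent copy, replaces both of their main estimates. One union bound replaces their block renormalisation and the theory of greedy lattice animals. The argument also proves their theorem for weights that may vanish.

## 1. Introduction

### Setting and results

Let $d\ge2$. We write $|\cdot|$ for the $\ell^1$ norm of a vector and for the size of a set. To treat the site and bond models together, let $V$ be either $\mathbb Z^d$ or the set of midpoints of its edges. Put $B(x,r)=\{u\in V:|u-x|\le r\}$.

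Paths are self-avoiding nearest-neighbour paths in $\mathbb Z^d$. We identify a path with the set of points of $V$ on it. Given weights $t(u)\ge0$ for $u\in V$, let
$$T(\pi)=\sum_{u\in\pi}t(u),\qquad T(x,y)=\inf_{\pi:x\to y}T(\pi).$$
A path attaining the infimum is *optimal*. Allowing loops would not change $T(x,y)$, since they can be erased.

The weights are functions of a sequence $X=(X_1,X_2,\dots)$ of i.i.d. variables with values in a finite alphabet. Discard letters of probability zero, and let $p>0$ be the smallest probability of a letter.

Each $u\in V$ has a deterministic list of indices $i_1(u),i_2(u),\dots$. Put $I_k(u)=\{i_1(u),\dots,i_k(u)\}$. Let $R_u$ be the least $k\ge1$ such that the values $(X_i)_{i\in I_k(u)}$ *determine* $t(u)$, meaning that every configuration with these values gives the same $t(u)$. The hypotheses, with constants $A\ge1$ and $\beta>0$, are as follows.

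* **(i)** $\mathbb P(R_u\ge k)\le Ak^{-\beta}$ for all $u\in V$ and $k\ge1$.
* **(ii)** $I_k(u)\cap I_k(w)=\varnothing$ whenever $|u-w|>Ak$.
* **(iii)** The law of $(t(u))_{u\in V}$ is invariant under translations by $\mathbb Z^d$.

With $\beta=3d+\varepsilon_0$, these are conditions (i)–(iii) of van den Berg and Kiss [1], up to renaming constants. As in [1], the coding itself need not commute with translations.

**Theorem A** ([1, Theorem 1.6]). *Suppose that $0<a\le t(u)\le b$ for all $u$, and that (i)–(iii) hold with $\beta>3d$. Then there is a constant $C$ such that*
$$\operatorname{Var}T(0,v)\le C\frac{|v|}{\log|v|}\qquad\text{for all }v\in\mathbb Z^d\text{ with }|v|\ge2. \tag{1}$$

For weights that may vanish, [1] adds a fourth hypothesis.

* **(iv)** There are $c_1,c_2,c_3>0$ such that, for all $x,y\in\mathbb Z^d$, with probability at least $1-c_2e^{-c_3|x-y|}$ some optimal path from $x$ to $y$ has at most $c_1|x-y|$ steps.

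**Theorem B.** *Suppose that $0\le t(u)\le b$ for all $u$, and that (i)–(iv) hold with $\beta>d(2d+1)$. Then (1) holds.*

Theorem B contains [1, Theorem 1.7], which assumes a stretched-exponential tail in (i). It is remarked in [1] that a polynomial tail of sufficiently high degree would suffice. The applications to Ising models and Markov random fields in [1] are special cases of these two theorems.

### Previous work

For independent weights, Kesten [2] proved a linear variance bound. Benjamini, Kalai and Schramm [3] proved (1) for two-valued weights. Benaïm and Rossignol [4] and Damron, Hanson and Sosoe [5] extended it to general classes of distributions. Power savings have recently been obtained for rotationally invariant models [6, 7], but those results do not cover the present setting.

The only proof of Theorem A that I know is the original one. It imports three results:

* a finite-alphabet version of Talagrand's inequality [8], proved by hypercontractivity;
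* the random-shift lemma of [3];
* Martin's theorem on greedy lattice animals [9].

It then makes two separate estimates. The first bounds the probability that each single $X_j$ is pivotal, by truncating the position of $j$ in the lists and summing by parts. The second bounds the sum of squared $L^2$ influences. It splits the scales into two ranges, tiles space by boxes at each scale in the lower range, colours the boxes, and applies Martin's theorem to each colour.

Later work offers substitutes for the first two imports. The random shift can be replaced by an average over translates [10, 11, 5], and Talagrand's inequality by that of Falik and Samorodnitsky [12]. These substitutions leave the two estimates to be proved. Later treatments of related models with local dependence still use lattice animals [13, 14].

### What is new

The contribution is the proof, which simplifies the part of the argument that deals with dependence.

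1. **One estimate replaces two.** The overlap inequality (6) reduces both influence sums to a moment $\mathbb E\sum_{u\in\gamma}R_u^q$ along a geodesic $\gamma$. We never need to show that an individual $X_j$ has small influence.
2. **There are no lattice animals and no renormalisation.** That moment is bounded by counting tuples of points, in the same way at every scale (Lemma 2).
3. **No inequality is imported.** The variance inequality we need is known, but a free parameter lets us prove it by a short induction (Lemma 1).

Several ideas are borrowed. The averaging is from [3, 10]. Lemma 1 is a form of the inequality in [12] (see also [4]), and its martingale step and the idea of an inductive proof come from [12]. Charging a pair of points to the one that reads further along its list is adapted from [1]. Overlaps of coupled copies are a standard device in superconcentration [15]. The count in Lemma 2 is modelled on the classical first-moment bound for increasing subsequences; see [16, 7] for related counts.

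Throughout, $C$ denotes a constant that may change from line to line. It never depends on $v$.

## 2. A variance inequality

Let $\mathbb E_j$ denote averaging over $X_j$ alone, and put $\Delta_jf=f-\mathbb E_jf$. Set $\kappa=2/\sqrt p$.

**Lemma 1.** *For every bounded measurable $f=f(X)$ and every $L\ge1$,*
$$\operatorname{Var}(f)\log L\le\kappa\sum_j\|\Delta_jf\|_2^2+L\sum_j\|\Delta_jf\|_1\|\Delta_jf\|_2 .$$

*Proof.* We first show, by induction on $k$, that every $g=g(X_1,\dots,X_k)$ satisfies
$$\|g\|_2^2\log L\le\kappa\sum_j\|\Delta_jg\|_2^2+L\|g\|_1\|g\|_2\qquad\text{for all }L>0. \tag{2}$$
For $k=0$ this follows from $\log L\le L$.

Let $k\ge1$, and normalise so that $\|g\|_2=1$. Let $g_\sigma$ be $g$ with $X_k$ frozen at the letter $\sigma$, and put $h(\sigma)=\|g_\sigma\|_2$. Then $h=h(X_k)$ has $\mathbb Eh^2=1$, so $\mathbb Eh\le1$ and $h\le p^{-1/2}$. Apply the induction hypothesis to each nonzero $g_\sigma$, with $L/h(\sigma)$ in place of $L$, and average over $\sigma$. With the convention $0\log0=0$, this gives
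$$\log L\le\mathbb E[h^2\log h]+\kappa\sum_{j<k}\|\Delta_jg\|_2^2+L\|g\|_1 .$$
Since $\log h\le h-1\le h-\mathbb Eh$,
$$\mathbb E[h^2\log h]\le\mathbb E[h^2(h-\mathbb Eh)]=\mathbb E[(h+\mathbb Eh)(h-\mathbb Eh)^2]\le\kappa\operatorname{Var}h .$$
By the triangle inequality, $h(\sigma)$ differs from the constant $\|\mathbb E_kg\|_2$ by at most $\|g_\sigma-\mathbb E_kg\|_2$. Hence $\operatorname{Var}h\le\|\Delta_kg\|_2^2$, and (2) follows.

Now consider the martingale increments
$$f_k=\mathbb E[f\mid X_1,\dots,X_k]-\mathbb E[f\mid X_1,\dots,X_{k-1}]=\mathbb E[\Delta_kf\mid X_1,\dots,X_k].$$
They satisfy $\sum_k\|f_k\|_2^2=\operatorname{Var}f$, and $\|f_k\|_\ell\le\|\Delta_kf\|_\ell$ for $\ell=1,2$. By Fubini's theorem, $(\Delta_jf_k)_k$ are the martingale increments of $\Delta_jf$, so $\sum_k\|\Delta_jf_k\|_2^2=\|\Delta_jf\|_2^2$. Apply (2) to each $f_k$ and sum over $k$. ∎

## 3. The main argument

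Fix $v$, and put $n=|v|\ge2$ and $m=n^{1/4}$. Fix also a number $\theta\ge1$ and a positive integer $K$, both independent of $v$. Theorem A uses $\theta=1$ and Theorem B uses $\theta=d$. In this section we assume that $0\le t\le b$ and that (i)–(iii) hold with
$$\beta>(2\theta+1)d .$$

Call a path $\pi$ from $0$ to $v$ *admissible* if, for all $x\in V$ and $r\ge1$,
$$|\pi|\le Kn,\qquad|\pi\cap B(x,r)|\le Kr^\theta,\qquad|\pi\cap B(x,m)|\le Km. \tag{3}$$
When $\theta=1$, the third condition is a case of the second. There are finitely many admissible paths. Assume that there is at least one, and fix an ordering of them.

For $z\in\mathbb Z^d$, let $\gamma_z=z+\pi$, where $\pi$ is the first admissible path minimising $T(z+\pi)$. By (iii), $\gamma_z-z$ has the same law as $\gamma_0$. Define
$$\Lambda=\{z\in\mathbb Z^d:|z|\le m\},\qquad F=\frac1{|\Lambda|}\sum_{z\in\Lambda}T(\gamma_z).$$

**Lemma 2.** *If $1\le q<\beta/d-\theta$, then $\mathbb E\sum_{u\in\gamma_z}R_u^q\le Cn$ for every $z$.*

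*Proof.* Fix $k\ge1$ and let $H_k=\{u\in\gamma_z:R_u\ge k\}$. Call a set *separated* if its points are pairwise more than $Ak$ apart. Let $S$ be the largest size of a separated subset of $H_k$. The balls of radius $Ak$ around the points of a largest such subset cover $H_k$, so (3) gives $|H_k|\le Ck^\theta S$.

Suppose that $S\ge s\ge1$, which forces $s\le Kn$. List $s$ separated points $u_1,\dots,u_s$ of $H_k$ in their order along $\gamma_z$, and put $u_0=z$. Then $\sum_i|u_i-u_{i-1}|\le Kn$. The doubled increments $2(u_i-u_{i-1})$ determine the tuple, and they form a vector in $\mathbb Z^{ds}$ of norm at most $2Kn$. Choosing signs and absolute values, we see that the number of possible tuples is at most
$$2^{ds}\binom{2Kn+ds}{ds}\le\Big(\frac{2e(2Kn+ds)}{ds}\Big)^{ds}\le\Big(\frac{4eKn}{s}\Big)^{ds}.$$

The event $\{R_u\ge k\}$ depends only on the variables indexed by $I_k(u)$. So, for a fixed separated tuple, the events $\{R_{u_i}\ge k\}$ are independent by (ii). By (i) and a union bound,
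$$\mathbb P(S\ge s)\le(\mu/s)^{ds},\qquad\text{where }\mu=4eKn\,(Ak^{-\beta})^{1/d}.$$
As $ds\ge2$, it follows that $\mathbb P(S\ge s)\le\min(1,\mu^2/s^2)$. Hence
$$\mathbb ES\le\int_0^\infty\min(1,\mu^2/y^2)\,dy=2\mu ,$$
and so $\mathbb E|H_k|\le Cnk^{\theta-\beta/d}$. Finally, since $R^q\le q\sum_{k=1}^Rk^{q-1}$,
$$\mathbb E\sum_{u\in\gamma_z}R_u^q\le q\sum_{k\ge1}k^{q-1}\,\mathbb E|H_k|\le Cn\sum_{k\ge1}k^{q-1+\theta-\beta/d}\le Cn.\qquad∎$$

**Proposition 3.** $\operatorname{Var}F\le Cn/\log n$.

*Proof.* Since $\beta>(2\theta+1)d$, we can fix $\delta\in(0,1)$ with
$$q:=1+\theta+d\delta<\beta/d-\theta.$$
Let $Z$ be uniform on $\Lambda$ and independent of $X$, and put $\gamma=\gamma_Z$. Lemma 2 gives $\mathbb E\sum_{u\in\gamma}R_u^q\le Cn$.

*Step 1: the path $\gamma$ is spread out.* By (iii) and (3), every $u\in V$ satisfies
$$\mathbb P(u\in\gamma)=\frac1{|\Lambda|}\sum_{z\in\Lambda}\mathbb P(u-z\in\gamma_0)\le\frac{\mathbb E|\gamma_0\cap B(u,m)|}{|\Lambda|}\le\frac{Km}{|\Lambda|}\le\frac Cm ,$$
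where the last step uses $d\ge2$. Combine this with (3) and the bound $\min(\xi,\eta)\le\xi^{1-\delta}\eta^\delta$. For all $x\in V$ and $r\ge1$ we get
$$\mathbb E|\gamma\cap B(x,r)|\le C\min(r^\theta,r^d/m)\le Cm^{-\delta}r^{q-1}. \tag{4}$$

*Step 2: resampling.* Let $D_u=I_{R_u}(u)$ be the set of indices read to determine $t(u)$, and let
$$N_j=|\{u\in\gamma:j\in D_u\}|.$$
Let $X^j$ be $X$ with $X_j$ replaced by an independent copy. This replacement leaves $t(u)$ unchanged unless $j\in D_u$. Using the old paths $\gamma_z$ as competitors in the new environment, we obtain
$$F(X^j)-F(X)\le b\,\mathbb E[N_j\mid X].$$
The left side has a symmetric law, and its conditional mean given $X$ is $-\Delta_jF$. So Jensen's inequality gives, for $\ell=1,2$,
$$\mathbb E|\Delta_jF|^\ell\le2\,\mathbb E\big[(F(X^j)-F(X))_+^\ell\big]\le2b^\ell\,\mathbb E[N_j^\ell]. \tag{5}$$

*Step 3: the overlap.* Let $(X',Z')$ be either $(X,Z)$ itself or an independent copy of it. Use primes for the objects built from $(X',Z')$. Then
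$$\sum_jN_jN_j'=\sum_{u\in\gamma}\sum_{w\in\gamma'}|D_u\cap D_w'|.$$
In both cases the two copies are exchangeable, so the terms with $R_w'\le R_u$ account for at least half of the expectation. For such a term,
$$D_u\cap D_w'\subseteq I_{R_u}(u)\cap I_{R_u}(w).$$
This set has at most $R_u$ elements, and by (ii) it is empty unless $|u-w|\le AR_u$. Therefore
$$\boxed{\ \sum_j\mathbb E[N_jN_j']\le2\,\mathbb E\sum_{u\in\gamma}R_u\,|\gamma'\cap B(u,AR_u)|\ } \tag{6}$$

For identical copies, bound the last factor by (3). For independent copies, condition on $(X,Z)$ and bound its mean by (4). This gives, respectively,
$$\sum_j\mathbb E[N_j^2]\le C\,\mathbb E\sum_{u\in\gamma}R_u^{1+\theta}\le Cn,$$
$$\sum_j(\mathbb EN_j)^2\le Cm^{-\delta}\,\mathbb E\sum_{u\in\gamma}R_u^q\le Cnm^{-\delta}.$$
By (5), Lemma 1 and the Cauchy–Schwarz inequality,
$$\operatorname{Var}(F)\log L\le Cn\,(1+Lm^{-\delta/2}).$$
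Take $L=m^{\delta/2}=n^{\delta/8}$. ∎

## 4. Proofs of the theorems

Joining endpoints by shortest lattice paths shows that
$$|T(z,z+v)-T(0,v)|\le2bm\qquad\text{for }z\in\Lambda. \tag{7}$$
In each theorem we will choose $K$ so that $\|F-T(0,v)\|_2\le Cm$. Proposition 3 then gives
$$\operatorname{Var}T(0,v)\le2\operatorname{Var}F+C\sqrt n\le Cn/\log n .$$

**Proof of Theorem A.** Take $\theta=1$ and $K=\lceil5b/a\rceil$. Optimal paths exist because $a>0$. A segment of an optimal path between vertices $y$ and $y'$ is itself optimal, so it has at most $(b/a)(|y-y'|+1)$ points.

Apply this to the whole path, and to the segment between its first and last vertices within distance $r+1$ of $x$. It follows that every optimal path from $z$ to $z+v$ satisfies (3). Hence $T(\gamma_z)=T(z,z+v)$, and (7) gives $|F-T(0,v)|\le2bm$. ∎

**Proof of Theorem B.** Take $\theta=d$. For $K$ large, every path satisfies the second condition in (3), and a shortest lattice path from $0$ to $v$ is admissible.

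Let $G$ be the event that every pair of vertices $y,y'$ with
$$|y|,|y'|\le(c_1+1)n\quad\text{and}\quad|y-y'|\ge\log^2n$$
is joined by an optimal path with at most $c_1|y-y'|$ steps. By (iv),
$$\mathbb P(G^c)\le Cn^{2d}e^{-c_3\log^2n}\le Cn^{-2}.$$

On $G$, let $\pi$ be an optimal path from $0$ to $v$ with the fewest steps. It has at most $c_1n$ steps. Each of its segments is also optimal with the fewest steps, since otherwise we could replace the segment and erase loops.

Suppose that $\pi$ meets $B(x,m)$, and let $y$ be its first vertex within distance $m+1$ of $x$. Any other such vertex either lies within distance $\log^2n$ of $y$ or, by the definition of $G$, comes at most $c_1(2m+2)$ steps after $y$. Hence
$$|\pi\cap B(x,m)|\le C\log^{2d}n+c_1(2m+2)\le Cm.$$
So, for a large enough constant $K$, the path $\pi$ is admissible and $T(\gamma_0)=T(0,v)$ on $G$.

Off $G$ we have $0\le T(\gamma_0)-T(0,v)\le bKn$. Therefore $\|T(\gamma_0)-T(0,v)\|_2\le C$. By (iii), the same bound holds for $T(\gamma_z)-T(z,z+v)$. With (7), this gives $\|F-T(0,v)\|_2\le2bm+C\le Cm$. ∎

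**Remark (weaker tails).** The value of $\beta$ matters only through Lemma 2, and a small change there improves both theorems. In that proof, put $M=\lceil K(Ak)^\theta\rceil$ and mark each point of $V$ with probability $1/M$, independently of everything else. Redefine $S$ as the number of marked points of $H_k$ that have no other marked point of $H_k$ within distance $Ak$.

By (3), given $X$, each point of $H_k$ is counted with probability at least $M^{-1}(1-1/M)^{M-1}\ge1/(eM)$. So $\mathbb E|H_k|\le Ck^\theta\,\mathbb ES$ still holds. The counted points are separated and marked, so the union bound applies with $Ak^{-\beta}/M$ in place of $Ak^{-\beta}$. Thus Lemma 2 and Proposition 3 hold with $\beta+\theta$ in place of $\beta$ in their conditions on the exponents. Consequently Theorem A holds for $\beta>3d-1$, and Theorem B for $\beta>2d^2$.
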